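\documentclass[reqno,10pt,centertags]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\R}{{\mathbb{R}}}
\newcommand{\C}{{\mathbb{C}}}
\newcommand{\cD}{{\mathcal D}}
\newcommand{\cF}{{\mathcal F}}
\newcommand{\cX}{{\mathcal X}}
\newcommand{\cY}{{\mathcal Y}}
\newcommand{\cZ}{{\mathcal Z}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\fh}{{\mathfrak h}}
\newcommand{\bfi}{{\bf i}}
\newcommand{\mi}{\operatorname{Mas}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Sp}{\operatorname{Spec}}
\renewcommand{\Re}{\operatorname{Re}}
\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Maslov index and min--max]{A min--max proof of the Maslov index formula
for one dimensional $\theta$-periodic Schr\"odinger operators}
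\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Schr\"odinger operator, Maslov index, eigenvalue counting function,
Robin boundary conditions, min--max principle}

\begin{abstract}
Jones, Latushkin and Sukhtaiev expressed the change in the eigenvalue counting
function of a $\theta$-periodic matrix Schr\"odinger operator, as $\theta$
varies, through a Maslov index. We derive their formula directly from the
definition of the index and the min--max principle, without homotopy invariance
or crossing forms. The proof also covers conjugate points at the ends of the
path, where the original statement needs a correction.
\end{abstract}
\maketitle

\section{Introduction}

Sturm's oscillation theory counts eigenvalues by counting zeros of solutions.
For systems, the role of the zeros passes to intersections of Lagrangian planes,
and their signed number is the Maslov index \cite{Arn85,B56,CLM94,D76,F04}. Many
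spectral counts have been obtained in this way, see, e.g.,
\cite{BF98,HJK,LS18,SB}. This paper concerns the one found by Jones, Latushkin
and Sukhtaiev \cite{JLS}, in which the moving plane is the boundary condition.

Let $V\in L^\infty([a,b],\R^{n\times n})$ be symmetric, and let $H_\theta$ be
the self-adjoint operator in $L^2([a,b],\C^n)$ associated with the problem
\begin{align}
&-u''+Vu=\lambda u,\quad x\in[a,b],\label{eq}\\
&\quad u(b)=e^{\bfi\theta}u(a),\quad u'(b)=e^{\bfi\theta}u'(a).\label{bc}
\end{align}
We write $N(r,\theta)$ for the number of eigenvalues of $H_\theta$ strictly less
than $r$, counted with multiplicity. Conditions \eqref{bc} define a Lagrangian
plane $\cF^1_\theta\subset\R^{8n}$, and the boundary values of the solutions of
\eqref{eq} with $\lambda=r$ form another one, $\cF^2_r$. The main result of
\cite{JLS}, Theorem 3.2 there, is the formula
\begin{equation}\label{main}
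N(r,\theta_2)-N(r,\theta_1)
=\tfrac12\mi\big(\cF^1_\theta|_{\theta_1\le\theta\le\theta_2},\cF^2_r\big).
\end{equation}
We prove it for all real $r$ and all $\theta_1<\theta_2$, see
Theorem~\ref{thm}, with one necessary qualification. If $r$ is an eigenvalue of
$H_{\theta_1}$ or $H_{\theta_2}$, the right-hand side depends on a convention
for the end points. Formula \eqref{main} holds without exception when the index
is defined with half-open arcs. With the closed arcs used in \cite{JLS} it holds
if and only if $\dim\ker(H_{\theta_1}-r)=\dim\ker(H_{\theta_2}-r)$, and we give
the missing term in the remaining case.

The proof in \cite{JLS} moves $(\lambda,\theta)$ around a rectangle. It uses the
index of a pair of paths in $\R^{16n}$, homotopy invariance, differentiability
of $\lambda\mapsto\cF^2_\lambda$, and the evaluation of the index by crossing
forms. Homotopy on a rectangle also underlies the extensions to metric graphs
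\cite{LS20} and to singular operators \cite{HPW}. Another route combines the
description of the spectral shift by the Duistermaat triple index \cite{BCLS}
with the relation between that index and the Maslov index \cite{ZWZ}.

Our argument keeps $\lambda=r$ fixed and needs none of these tools. By
definition, the Maslov index is a sum of differences of numbers of eigenvalues
of a unitary matrix on arcs ending at $-1$. We observe that each of these
numbers can be computed exactly. The eigenvalues of the matrix record the angles
$s$ by which the boundary condition must be rotated for $r$ to become an
eigenvalue. The rotated condition is of Robin type, and its quadratic form
visibly decreases in $s$. Hence an arc counts the eigenvalue branches that
descend through the level $r$, and the sum defining the index telescopes to
\eqref{main}.

The ingredients are not new. Counting monotone Robin branches is Friedlander's
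method for the Dirichlet-to-Neumann map \cite{Fr}, developed further in
\cite{AM,BCM,BPS} and interpreted via the Maslov index in \cite{CJM}. Rotation
of Lagrangian planes is used in \cite{CLM94} to define the index at degenerate
end points. Proposition~\ref{branches} is a simple instance of known results on
monotone forms \cite{Si} and on the dependence of eigenvalues on boundary
conditions \cite{HLWZ}; we include its proof. Our contribution is to apply
Friedlander's count to the individual terms in the definition of the index.

{\bf Notations.} Scalar products are written $(\cdot,\cdot)$, the Euclidean norm
is $|\cdot|$, and the $L^2$ norm is $\|\cdot\|$. We abbreviate
$H^k:=H^k([a,b],\C^n)$, and for sufficiently regular $u$ we set
\[
\gamma_Du:=(u(a),u(b)),\quad \gamma_Nu:=(-u'(a),u'(b)),\quad
\tr u:=(\gamma_Du,\gamma_Nu)\in\C^{4n}.
\]
The orthogonal projection onto a subspace $\cX$ is $\Pi_\cX$. Numbered
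statements of \cite{JLS} refer to its arXiv version.

\section{Lagrangian Planes And The Souriau Map}

In this section we describe the two planes in \eqref{main}, recall the
definition of the Maslov index, and locate the spectrum of the unitary matrix
that appears in it.

Taking real and imaginary parts, we regard $\C^{4n}=\C^{2n}\oplus\C^{2n}$ as
$\R^{8n}$, and put
\[
\Omega(\xi,\eta):=(\eta,-\xi),\qquad
\omega(z,w):=(z,\Omega w)_{\R^{8n}}=\Re(z,\Omega w)_{\C^{4n}}.
\]
A real subspace $\cX$ is Lagrangian if $\cX^\perp=\Omega\cX$, that is, if
$\dim_\R\cX=4n$ and $\omega$ vanishes on $\cX$. Let $P_\theta$ and
$Q_\theta=I-P_\theta$ be the orthogonal projections in $\C^{2n}$ onto the
complementary subspaces $\{(p,e^{\bfi\theta}p):p\in\C^n\}$ and
$\{(-q,e^{\bfi\theta}q):q\in\C^n\}$. The planes of \cite{JLS} are
\begin{align}
\cF^1_\theta&:=\{(\xi,\eta):Q_\theta\xi=0,\ P_\theta\eta=0\},\label{F1}\\
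\cF^2_r&:=\{\tr u:u\in H^2,\ -u''+Vu=ru\},\label{F2}
\end{align}
and \eqref{bc} says that $\tr u\in\cF^1_\theta$. The map $\tr$ is injective on
the solutions of \eqref{eq}, so both planes have real dimension $4n$. The form
$\omega$ vanishes on the first because $P_\theta Q_\theta=0$, and on the second
by Green's formula. Thus both are Lagrangian.

Let $\R^{8n}_\omega$ be $\R^{8n}$ viewed as a complex space in which
multiplication by $\bfi$ is $-\Omega$; see Remark~\ref{rem} for this choice of
orientation. If $\cX$ is Lagrangian, the reflection $R_\cX:=2\Pi_\cX-I$
anticommutes with $\Omega$. Therefore, for Lagrangian $\cX$ and $\cY$, the
Souriau map
\[
S_\cX(\cY):=(I-2\Pi_\cY)(2\Pi_\cX-I)=-R_\cY R_\cX
\]
is a unitary operator in $\R^{8n}_\omega$.

Given a continuous path $\Upsilon(t)$, $c\le t\le d$, of Lagrangian planes and
an interval $A\subset(-\pi,\pi)$, let
\[
k(t,A):=\sum\nolimits_{\alpha\in A}
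\dim_\C\ker\big(S_\cX(\Upsilon(t))-e^{\bfi(\pi+\alpha)}\big).
\]
Choose a partition $c=t_0<\dots<t_L=d$ and numbers
$\varepsilon_\ell\in(0,\pi)$ such that
\begin{equation}\label{part}
e^{\bfi(\pi\pm\varepsilon_\ell)}\notin\Sp\big(S_\cX(\Upsilon(t))\big)
\quad\text{for } t\in[t_{\ell-1},t_\ell],\ 1\le\ell\le L.
\end{equation}
The Maslov index used in \cite{JLS} is
\begin{equation}\label{mas}
\mi(\Upsilon,\cX):=\sum\nolimits_{\ell=1}^L
\big(k(t_\ell,[0,\varepsilon_\ell])-k(t_{\ell-1},[0,\varepsilon_\ell])\big).
\end{equation}
Such choices exist, and the sum does not depend on them
\cite[Lemma 3.1, Proposition 3.3]{F04}. This is all that we take from the theory
of the index. We denote by $\mi^\circ(\Upsilon,\cX)$ the same sum with the
half-open intervals $(0,\varepsilon_\ell]$ in place of $[0,\varepsilon_\ell]$.
The two versions differ only by end point terms:
\begin{equation}\label{two}
\mi(\Upsilon,\cX)=\mi^\circ(\Upsilon,\cX)+k(d,\{0\})-k(c,\{0\}).
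\end{equation}

The next fact is standard for $s=0$, see \cite[Proposition 2.52]{F04}.

\begin{proposition}\label{souriau}
If $\cX$ and $\cY$ are Lagrangian and $s\in\R$, then
\[
\dim_\C\ker\big(S_\cX(\cY)-e^{\bfi(\pi-2s)}\big)
=\dim_\R\big(\cY\cap e^{s\Omega}\cX\big).
\]
\end{proposition}
\begin{proof}
The plane $\cZ:=e^{s\Omega}\cX$ is Lagrangian, and
$R_\cZ=e^{s\Omega}R_\cX e^{-s\Omega}=R_\cX e^{-2s\Omega}$. Since
$e^{-2s\Omega}$ is multiplication by $e^{2\bfi s}$, we have
$e^{2\bfi s}S_\cX(\cY)=-R_\cY R_\cZ$. So the kernel in question is
\[
\ker(\Pi_\cY-\Pi_\cZ)=(\cY\cap\cZ)\oplus(\cY^\perp\cap\cZ^\perp)
=(\cY\cap\cZ)\oplus\Omega(\cY\cap\cZ),
\]
and its complex dimension is $\dim_\R(\cY\cap\cZ)$.
\end{proof}

\section{Rotation Of The Boundary Condition}

In this section we rotate the boundary condition, follow the eigenvalues, and
read off \eqref{main}. For $0\le s<\pi/2$, let $H_{\theta,s}$ be the operator
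$-\partial_x^2+V$ with the domain
$\{u\in H^2:e^{s\Omega}\tr u\in\cF^1_\theta\}$, so that
$H_{\theta,0}=H_\theta$. Since
\[
e^{s\Omega}(\xi,\eta)=(\xi\cos s+\eta\sin s,\ \eta\cos s-\xi\sin s),
\]
formula \eqref{F1} shows that for $s>0$ the boundary condition is the Robin
condition
\[
\gamma_Nu+B_{\theta,s}\gamma_Du=0,\qquad
B_{\theta,s}:=(\cot s)\,Q_\theta-(\tan s)\,P_\theta.
\]
Put $\fq[u]:=\|u'\|^2+(Vu,u)$. Integration by parts identifies $H_{\theta,s}$ as
the self-adjoint operator of the form
\begin{equation}\label{form}
\fh_{\theta,s}[u]:=\fq[u]+\cot s\,|Q_\theta\gamma_Du|^2
-\tan s\,|P_\theta\gamma_Du|^2,\quad u\in H^1,
\end{equation}
when $s>0$, and of the form $\fq$ on
$\cD_\theta:=\{u\in H^1:Q_\theta\gamma_Du=0\}$ when $s=0$, cf.\
\cite[Section 1.4]{BK}. Because
$|\gamma_Du|^2\le\delta\|u'\|^2+C_\delta\|u\|^2$ for every $\delta>0$, each of
these forms becomes equivalent to $\|u\|^2_{H^1}$ after adding $\kappa\|u\|^2$
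with $\kappa=\kappa(\theta,s)$ large. The embedding $H^1\subset C([a,b],\C^n)$
is compact, so the spectrum of $H_{\theta,s}$ consists of eigenvalues
$\lambda_1(\theta,s)\le\lambda_2(\theta,s)\le\dots\to\infty$, repeated according
to multiplicity. By the min--max principle, $\lambda_j(\theta,s)$ is the
minimum, over $j$-dimensional subspaces of the form domain, of the maximum of
the form on their $L^2$ unit spheres.

\begin{proposition}\label{branches}
Let $j\ge1$.

$(i)$ The function $\lambda_j$ is continuous on $\R\times(0,\pi/2)$.

$(ii)$ For each $\theta$, the function $\lambda_j(\theta,\cdot)$ is
nonincreasing and continuous on $[0,\pi/2)$.
\end{proposition}
\begin{proof}
$(i)$ Fix $(\theta,s)$ with $s>0$ and $\kappa$ as above. The matrix
$B_{\theta,s}$ is continuous in $(\theta,s)$. Hence, for any $\delta\in(0,1)$
and all $(\theta',s')$ close enough to $(\theta,s)$,
\[
\big|\fh_{\theta',s'}[u]-\fh_{\theta,s}[u]\big|
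\le\delta\big(\fh_{\theta,s}[u]+\kappa\|u\|^2\big),\quad u\in H^1.
\]
By min--max,
$|\lambda_j(\theta',s')-\lambda_j(\theta,s)|
\le\delta(\lambda_j(\theta,s)+\kappa)$.

$(ii)$ The form \eqref{form} is nonincreasing in $s$ and does not exceed $\fq$
on $\cD_\theta$. Monotonicity follows by min--max, and so
$\mu:=\lim_{s\downarrow0}\lambda_j(\theta,s)\le\lambda_j(\theta,0)$. In view of
$(i)$, only the opposite inequality remains to be shown.

For $0<s\le\pi/4$ take orthonormal eigenfunctions $u^s_1,\dots,u^s_j$ for the
first $j$ eigenvalues of $H_{\theta,s}$. For a unit vector $z\in\C^j$, the
function $u^s=\sum_m z_mu^s_m$ satisfies
$\fh_{\theta,\pi/4}[u^s]\le\fh_{\theta,s}[u^s]\le\mu$. Thus $u^s$ is bounded in
$H^1$, and
\begin{equation}\label{pen}
\fq[u^s]+\cot s\,|Q_\theta\gamma_Du^s|^2\le\mu+O(s).
\end{equation}
Along a sequence $s\downarrow0$, each $u^s_m$ converges to some $u_m$, weakly in
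$H^1$ and uniformly. The limits are orthonormal. By \eqref{pen} they belong to
$\cD_\theta$, and by weak lower semicontinuity
$\fq[\sum_m z_mu_m]\le\mu$ for all unit $z$. Hence
$\lambda_j(\theta,0)\le\mu$.
\end{proof}

We can now prove the main result. Let
$\nu(\theta):=\dim_\C\ker(H_\theta-r)$.

\begin{theorem}\label{thm}
Let $V\in L^\infty([a,b],\R^{n\times n})$ be symmetric, $r\in\R$, and
$\theta_1<\theta_2$. Then
\begin{align}
\tfrac12\mi^\circ\big(\cF^1_\theta|_{\theta_1\le\theta\le\theta_2},\cF^2_r\big)
&=N(r,\theta_2)-N(r,\theta_1),\label{open}\\
\tfrac12\mi\big(\cF^1_\theta|_{\theta_1\le\theta\le\theta_2},\cF^2_r\big)
&=N(r,\theta_2)-N(r,\theta_1)+\nu(\theta_2)-\nu(\theta_1).\label{closed}
\end{align}
\end{theorem}
\begin{proof}
We use $k(\theta,A)$ for the path $\Upsilon(\theta)=\cF^1_\theta$ and the plane
$\cX=\cF^2_r$.

{\bf Step 1.} The map $u\mapsto e^{s\Omega}\tr u$ is an isomorphism of
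$\ker(H_{\theta,s}-r)$ onto $\cF^1_\theta\cap e^{s\Omega}\cF^2_r$. By
Proposition~\ref{souriau},
\begin{equation}\label{mult}
k(\theta,\{-2s\})=2\,\#\{j:\lambda_j(\theta,s)=r\},\qquad 0\le s<\pi/2.
\end{equation}

{\bf Step 2.} Let $\varepsilon\in(0,\pi)$. By \eqref{mult}, the finite number
$\frac12k(\theta,[-\varepsilon,0])$ counts the pairs $(j,s)$ with
$0\le s\le\varepsilon/2$ and $\lambda_j(\theta,s)=r$. Each branch
$\lambda_j(\theta,\cdot)$ contributes at most one pair, since otherwise, being
monotone, it would equal $r$ on a whole interval. Being continuous, it
contributes one exactly when
$\lambda_j(\theta,\varepsilon/2)\le r\le\lambda_j(\theta,0)$. Therefore
\[
k(\theta,[-\varepsilon,0])
=2\,\#\{j:\lambda_j(\theta,\varepsilon/2)\le r\}-2N(r,\theta),
\]
or, equivalently,
\begin{equation}\label{key}
k(\theta,(0,\varepsilon])-2N(r,\theta)
=k(\theta,[-\varepsilon,\varepsilon])
-2\,\#\{j:\lambda_j(\theta,\varepsilon/2)\le r\}.
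\end{equation}

{\bf Step 3.} Take a partition of $[\theta_1,\theta_2]$ as in \eqref{part}, and
let $\varepsilon=\varepsilon_\ell$. Both terms on the right of \eqref{key} are
constant for $\theta\in[t_{\ell-1},t_\ell]$. The first is constant because the
eigenvalues of $S_{\cF^2_r}(\cF^1_\theta)$ move continuously and avoid the ends
of the arc. The second is constant because the continuous functions
$\lambda_j(\cdot,\varepsilon_\ell/2)$ avoid the value $r$, by \eqref{part} and
\eqref{mult}. Hence
\[
k(t_\ell,(0,\varepsilon_\ell])-k(t_{\ell-1},(0,\varepsilon_\ell])
=2N(r,t_\ell)-2N(r,t_{\ell-1}).
\]
Summation over $\ell$ gives \eqref{open}. Finally,
$k(\theta,\{0\})=2\nu(\theta)$ by \eqref{mult}, so \eqref{two} turns
\eqref{open} into \eqref{closed}.
\end{proof}

\begin{remark}\label{rem}
Our orientation is the one in which a crossing with positive crossing form
contributes positively, as in \cite[Theorem 2.2]{JLS}, on which the proof there
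rests. Indeed, the path $e^{-t\Omega}\cX$ has the crossing form
$\omega(z,-\Omega z)=|z|^2$, and $S_\cX(e^{-t\Omega}\cX)=-e^{2\bfi t}I$ turns
counterclockwise. Letting $\bfi$ act as $+\Omega$ would conjugate the spectrum
of the Souriau map. The sum \eqref{mas} would then equal $-\mi^\circ$, and
\eqref{main} would hold with the opposite sign.

The term $\nu(\theta_2)-\nu(\theta_1)$ in \eqref{closed} cannot be dropped. Take
$n=1$, $V=0$, $[a,b]=[0,1]$, $r=1$, $\theta_1=1$ and $\theta_2=2$. The
eigenvalues of $H_\theta$ are $(\theta+2\pi m)^2$, $m\in\mathbb Z$, so
$N(r,\theta_1)=N(r,\theta_2)=0$, while \eqref{closed} gives $\mi=-2$. Crossing
forms confirm this value. The only crossing is at the initial point, and its
form equals $-2|p|^2$ on the trace of $pe^{\bfi x}$, $p\in\C$. It is negative
definite on a real two dimensional space, so $\mi=-2$ by
\cite[Theorem 2.2(ii)]{JLS}. The discrepancy enters in Step 1 of the proof of
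\cite[Theorem 3.2]{JLS}, where interchanging the two planes is taken to reverse
the sign of the index. This is valid only up to end point terms.
\end{remark}

We close by recovering Corollaries 3.3 and 3.4 of \cite{JLS}. The bounds come
from classical Dirichlet bracketing and need no restriction on the position of
$\theta_1$ and $\theta_2$. Write
$N([r_1,r_2),\theta):=N(r_2,\theta)-N(r_1,\theta)$.

\begin{corollary}
Under the assumptions of Theorem~\ref{thm},
$|N(r,\theta_2)-N(r,\theta_1)|\le n$. Moreover, for $r_1<r_2$,
\begin{align*}
N([r_1,&r_2),\theta_2)-N([r_1,r_2),\theta_1)\\
&=\tfrac12\mi^\circ\big(\cF^1_\theta|_{\theta_1\le\theta\le\theta_2},
\cF^2_{r_2}\big)
-\tfrac12\mi^\circ\big(\cF^1_\theta|_{\theta_1\le\theta\le\theta_2},
\cF^2_{r_1}\big),
\end{align*}
and this number is at most $2n$ in absolute value.
\end{corollary}
\begin{proof}
The Dirichlet form domain $\ker\gamma_D$ has codimension $n$ in every
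$\cD_\theta$. If $N_D(r)$ is the number of Dirichlet eigenvalues less than $r$,
then min--max gives $N_D(r)\le N(r,\theta)\le N_D(r)+n$. This proves the first
assertion. The rest follows by applying it and \eqref{open} at $r_1$ and $r_2$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AM} W. Arendt and R. Mazzeo, {\it Friedlander's eigenvalue inequalities
and the Dirichlet-to-Neumann semigroup}, Commun. Pure Appl. Anal. {\bf 11}
(2012), 2201--2212.

\bibitem{Arn85} V. I. Arnold, {\it Sturm theorems and symplectic geometry},
Funktsional. Anal. i Prilozhen. {\bf 19} (1985), no. 4, 1--10.

\bibitem{BPS} R. Band, M. Prokhorova and G. Sofer, {\it Spectral flow and Robin
domains on metric graphs}, arXiv:2505.02039.

\bibitem{BCLS} G. Berkolaiko, G. Cox, Y. Latushkin and S. Sukhtaiev, {\it The
Duistermaat index and eigenvalue interlacing for self-adjoint extensions of a
symmetric operator}, arXiv:2311.06701.

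\bibitem{BCM} G. Berkolaiko, G. Cox and J. L. Marzuola, {\it Nodal deficiency,
spectral flow, and the Dirichlet-to-Neumann map}, Lett. Math. Phys. {\bf 109}
(2019), 1611--1623.

\bibitem{BK} G. Berkolaiko and P. Kuchment, {\it Introduction to Quantum
Graphs}, Math. Surveys Monogr. 186, Amer. Math. Soc., 2013.

\bibitem{BF98} B. Booss-Bavnbek and K. Furutani, {\it The Maslov index: a
functional analytical definition and the spectral flow formula}, Tokyo J. Math.
{\bf 21} (1998), 1--34.

\bibitem{B56} R. Bott, {\it On the iteration of closed geodesics and the Sturm
intersection theory}, Comm. Pure Appl. Math. {\bf 9} (1956), 171--206.

\bibitem{CLM94} S. Cappell, R. Lee and E. Miller, {\it On the Maslov index},
Comm. Pure Appl. Math. {\bf 47} (1994), 121--186.

\bibitem{CJM} G. Cox, C. K. R. T. Jones and J. L. Marzuola, {\it Manifold
decompositions and indices of Schr\"odinger operators}, Indiana Univ. Math. J.
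{\bf 66} (2017), 1573--1602.

\bibitem{D76} J. J. Duistermaat, {\it On the Morse index in variational
calculus}, Adv. Math. {\bf 21} (1976), 173--195.

\bibitem{Fr} L. Friedlander, {\it Some inequalities between Dirichlet and
Neumann eigenvalues}, Arch. Rational Mech. Anal. {\bf 116} (1991), 153--160.

\bibitem{F04} K. Furutani, {\it Fredholm--Lagrangian--Grassmannian and the
Maslov index}, J. Geom. Phys. {\bf 51} (2004), 269--331.

\bibitem{HJK} P. Howard, S. Jung and B. Kwon, {\it The Maslov index and spectral
counts for linear Hamiltonian systems on $[0,1]$}, J. Dynam. Differential
Equations {\bf 30} (2018), 1703--1729.

\bibitem{HLWZ} X. Hu, L. Liu, L. Wu and H. Zhu, {\it Singularity of the $n$-th
eigenvalue of high dimensional Sturm--Liouville problems}, J. Differential
Equations {\bf 266} (2019), 4106--4136.

\bibitem{HPW} X. Hu, A. Portaluri and L. Wu, {\it Graph continuity and spectral
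flow for singular Sturm--Liouville families with varying domains},
arXiv:2611.39470.

\bibitem{JLS} C. K. R. T. Jones, Y. Latushkin and S. Sukhtaiev, {\it Counting
spectrum via the Maslov index for one dimensional $\theta$-periodic
Schr\"odinger operators}, Proc. Amer. Math. Soc. {\bf 145} (2017), 363--377;
arXiv:1510.05015.

\bibitem{LS18} Y. Latushkin and S. Sukhtaiev, {\it The Maslov index and the
spectra of second order elliptic operators}, Adv. Math. {\bf 329} (2018),
422--486.

\bibitem{LS20} Y. Latushkin and S. Sukhtaiev, {\it An index theorem for
Schr\"odinger operators on metric graphs}, arXiv:1809.09344.

\bibitem{SB} H. Schulz-Baldes, {\it Sturm intersection theory for periodic
Jacobi matrices and linear Hamiltonian systems}, Linear Algebra Appl. {\bf 436}
(2012), 498--515.

\bibitem{Si} B. Simon, {\it A canonical decomposition for quadratic forms with
applications to monotone convergence theorems}, J. Funct. Anal. {\bf 28} (1978),
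377--385.

\bibitem{ZWZ} Y. Zhou, L. Wu and C. Zhu, {\it H\"ormander index in
finite-dimensional case}, Front. Math. China {\bf 13} (2018), 725--761.

\end{thebibliography}

\end{document}
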